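\documentclass[reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Sym}{{\rm Sym}_2}
\newcommand{\sa}{{\rm sa}}

\title[Non-surjective and local Tingley's problem]{Non-surjective and Local Tingley's Problem for Noncommutative $L_p$-Spaces, $0<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM$ be an infinite-dimensional von Neumann algebra and let $0<p<\infty$. We prove that every isometry, surjective or not, from a connected open piece of the unit sphere or of the positive unit sphere of $L_p(\cM)$ into a noncommutative $L_p$-space extends to an affine isometry. The only exception occurs when $p\le1$ and $\cM$ has an abelian direct summand, and then the statement is false. In particular, the Mazur--Ulam theorem holds without surjectivity for maps between Schatten classes $C_p$ with $p\le 1$. We also solve Tingley's problem for the positive spheres of the $L_p$-spaces of arbitrary von Neumann algebras, $1<p<\infty$.
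\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In this paper an \emph{isometry} is a distance preserving map, not necessarily surjective, and $S(\cK)$ is the set of unit vectors of a subset $\cK$ of a quasi-normed space. Tingley \cite{Tingley} asked in 1987 whether surjective isometries between the unit spheres of Banach spaces extend to real linear isometries. An affirmative answer for all Banach spaces was recently given in \cite{OpenAI}.

Tingley's question is modelled on the Mazur--Ulam theorem, which has three classical refinements. The isometry need only be defined on a connected open set, if its range is open (Mankiewicz \cite{Mankiewicz}). It need not be surjective, if the target is strictly convex (Baker \cite{Baker}). The spaces may be quasi-Banach, if the isometry is surjective (Rolewicz \cite{Rolewicz}). The proof in \cite{OpenAI} uses the whole sphere, surjectivity and convexity, so it leaves the spherical versions of all three refinements open.

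\begin{problem}\label{prob:local}
Let $X$ and $Y$ be quasi-Banach spaces, and let $V_0$ be an isometry from a connected open subset of $S(X)$ into $Y$. When does $V_0$ extend to an affine isometry from $X$ into $Y$?
\end{problem}

Non-surjective isometries defined on the whole sphere of a classical space are discussed in Ding's survey \cite{Ding}. Some restriction on the spaces is necessary: if $\varphi$ is a functional of norm one on a Banach space $X$ with $\dim X\ge2$, then $x\mapsto(x,|\varphi(x)|)$ is a non-affine isometry of $S(X)$ into $S(X\oplus_\infty\mathbb R)$. Outside the locally convex setting even less can be expected, since Figiel's linearization theorem for non-surjective isometries fails for $p$-Banach spaces \cite{AAC}.

\subsection{Isometries of spheres of noncommutative $L_p$-spaces}
For surjective isometries between whole spheres, the extension problem was solved by Mori \cite{Mori} for preduals of von Neumann algebras, and by Fern\'andez-Polo, Jord\'a and Peralta \cite{Polo} for the Schatten classes $C_p(H)$ with $1<p\ne2<\infty$. Huang and Zhu treated $C_p(H)$ for all $0<p\neq2<\infty$ in \cite{HZ1}, and the Haagerup spaces $L_p(\cM)$ for $1<p\ne2<\infty$ in \cite{HZ2}.

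Leung, Ng and Wong \cite{LNW2} studied a variant in which only positive elements are given. It is not covered by \cite{OpenAI}, and for noncommutative $L_p$-spaces it reads as follows.

\begin{problem}\label{prob:positive}
Let $\cM,\cN$ be von Neumann algebras. Does every surjective isometry $V_0:S(L_p(\cM)^+)\to S(L_p(\cN)^+)$ extend to an isometric order isomorphism?
\end{problem}

The answer is known to be affirmative for abelian algebras and $p\geq1$ \cite{LNW2}, for $p=1$ \cite{Mori}, and for type~I factors (\cite{Nagy} for $p>1$, and \cite[Section~4]{HZ1} for $p>0$). The case $p=2$ follows by polarization.

We determine exactly when Problem \ref{prob:local} has an affirmative answer for infinite-dimensional noncommutative $L_p$-spaces, and we treat positive spheres at the same time. Throughout, $0<p<\infty$, $\cM$ and $\cN$ are von Neumann algebras, and $\cK$ is any one of the sets
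\[
L_p(\cM),\qquad L_p(\cM)_{\sa},\qquad L_p(\cM)^+ .
\]
Thus $\cK-\cK$ is $L_p(\cM)$ or $L_p(\cM)_\sa$. The words linear and affine refer to real scalars. The relevant condition is
\begin{equation}\label{star}\tag{$*$}
p>1,\quad\text{or}\quad \cM\text{ has no nonzero abelian direct summand.}
\end{equation}

\begin{theorem}\label{main}
Let $\cM$ be infinite-dimensional. If \eqref{star} holds, then the following statements are true for every $\cN$.
\begin{enumerate}[label=(\roman*)]
\item Every isometry from a nonempty connected relatively open subset of $S(\cK)$ into $L_p(\cN)$ extends to an affine isometry from $\cK-\cK$ into $L_p(\cN)$.
\item Every isometry from $S(\cK)$ into $S(L_p(\cN))$ extends to a linear isometry from $\cK-\cK$ into $L_p(\cN)$.
\end{enumerate}
If \eqref{star} fails, then both statements are false for a suitable $\cN$.
\end{theorem}

The theorem applies to $C_p(H)$, $\dim H=\infty$, for every $0<p<\infty$. For $p=1$ it shows that any map between normal state spaces which preserves the norm distance is affine, provided that the first algebra is infinite-dimensional and has no abelian summand.

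For $p\le1$ the spaces are not strictly convex, and commutative $L_p$-spaces do admit non-affine isometric embeddings. The rigidity in this range is caused by noncommutativity. It comes from the following Mazur--Ulam theorem without surjectivity, in which $\cM$ may also be finite-dimensional.

\begin{theorem}\label{MU}
If \eqref{star} holds, then every isometry from a nonempty connected relatively open subset of $\cK$ into $L_p(\cN)$ extends to an affine isometry from $\cK-\cK$ into $L_p(\cN)$. If \eqref{star} fails, then this is false for a suitable $\cN$.
\end{theorem}

For $p>1$ this is Baker's argument, so the new case is $p\le 1$. We also obtain a complete answer to Problem \ref{prob:positive} in the Banach range.

\begin{theorem}\label{positive}
Let $1<p<\infty$, and let $\cM,\cN$ be arbitrary von Neumann algebras. Every surjective isometry $V_0:S(L_p(\cM)^+)\to S(L_p(\cN)^+)$ extends to an isometric order isomorphism from $L_p(\cM)_\sa$ onto $L_p(\cN)_\sa$. In particular, $\cM$ and $\cN$ are then Jordan $*$-isomorphic.
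\end{theorem}

The proofs are organized around \emph{rectangles}, that is, quadruples
\[
a,\quad a+u,\quad a+v,\quad a+u+v\qquad\text{with}\qquad uv^*=u^*v=0 .
\]
Orthogonality of two \emph{points} of the sphere, which is the starting point of \cite{Polo,HZ1,HZ2}, cannot be seen inside a small open set. Orthogonality of two \emph{differences} can. When $p<2$, every isometry maps rectangles to rectangles (Lemma \ref{rect}). When $p>2$, the same holds if the isometry is defined at two more points (Lemma \ref{rect2}).

The first ingredient is a lemma on real symmetric $2\times2$ matrices: a continuous map on this space which preserves rectangles is affine (Lemma \ref{core}). There is a circle of orthogonal pairs of directions, and this forces the map to be a polynomial, whose nonlinear part is then excluded by orthogonality. If $\cM$ has no abelian summand, then $L_p(\cM)$ contains enough copies of this space to give Theorem \ref{MU}.

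The second ingredient is an isometric extension of $V_0$ from the sphere into the ball (Proposition \ref{extension}). The idea of lifting an interior point $a$ to the sphere by adding an orthogonal vector is taken from \cite{HZ2}. We add four such vectors, chosen from an orthogonal sequence $(w_i)$, and show that
\[
V_0\Big(a+\rho\sum_{i\in I}w_i\Big)=W(a)+\sum_{i\in I}u_i,\qquad |I|=4,
\]
for an orthogonal sequence $(u_i)$. The term $W(a)$ is the required extension.

Theorems \ref{main} and \ref{MU} are proved in Section \ref{s:main}, and Theorem \ref{positive} in Section \ref{s:positive}. We do not determine which finite-dimensional algebras satisfy the conclusions of Theorem \ref{main}; see the end of Section \ref{s:positive}.

\section{Preliminaries}

We use Haagerup's $L_p$-spaces, for which we refer to \cite{Terp,FK,RX}. Their elements lie in a common $*$-algebra of measurable operators, and H\"older's inequality holds for all exponents. The space $L_p(\cM)$ is a complete $\cM$-bimodule, $\|\cdot\|_p$ is a norm for $p\ge1$, and $\|\cdot\|_p^p$ is subadditive for $p\le1$. For $p>1$ the norm is strictly convex. If $\cM$ is semifinite, we may identify $L_p(\cM)$ with the usual tracial $L_p$-space. The canonical functional on $L_1(\cM)$ is denoted by $\Tr$.

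The left and right supports $\ell(x),r(x)$ of $x\in L_p(\cM)$ belong to $\cM$. We write $x\perp y$ if $xy^*=x^*y=0$, or equivalently $\ell(x)\ell(y)=r(x)r(y)=0$. In this case $\|x+y\|_p^p=\|x\|_p^p+\|y\|_p^p$. The Clarkson inequalities state that
\begin{align}\label{Clarkson}
\|x+y\|_p^p+\|x-y\|_p^p\ \begin{cases}\le 2(\|x\|_p^p+\|y\|_p^p),& p\le2,\\[2pt] \ge 2(\|x\|_p^p+\|y\|_p^p),& p\ge 2.\end{cases}
\end{align}
For $0<p\ne2<\infty$, equality holds in \eqref{Clarkson} if and only if $x\perp y$ \cite[Theorem~A.1]{RX}.

If projections $q_n\in\cM$ tend to $0$ strongly, then $\|q_nx\|_p\to0$ and $\|xq_n\|_p\to0$ for every $x\in L_p(\cM)$ (see \cite[Lemma 2.3]{Junge}; the case $p<1$ reduces to $p=1$ by H\"older's inequality). Consequently, if $(y_n)$ is a bounded sequence of mutually orthogonal elements, then
\begin{align}\label{BL}
\lim_{n\to\infty}\big(\|x+y_n\|_p^p-\|y_n\|_p^p\big)=\|x\|_p^p,\qquad x\in L_p(\cM).
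\end{align}
Indeed, $(1-\ell(y_n))x(1-r(y_n))$ is orthogonal to $y_n$ and converges to $x$.

When $\cM$ is infinite-dimensional, we fix nonzero mutually orthogonal projections $q_1,q_2,\dots$ in $\cM$ and positive unit vectors $w_i\in q_iL_p(\cM)q_i$, and we put
\begin{align}\label{K0}
e_m=1-\sum_{i>m}q_i,\qquad \cK_0=\bigcup_{m}e_m\cK e_m .
\end{align}
Since $e_mxe_m\to x$, the set $\cK_0$ is dense in $\cK$. Each element of $\cK_0$ is orthogonal to all but finitely many $w_i$.

For a map $W$ we write $D_uW(a)=W(a+u)-W(a)$. Given $u\perp v$, we say that $W$ \emph{preserves the rectangle} $a,a+u,a+v,a+u+v$ if
\begin{align}\label{preserve}
D_uD_vW(a)=0\qquad\text{and}\qquad D_uW(a)\perp D_vW(a).
\end{align}

\section{Proof of the main results}\label{s:main}

The first lemma is the equality case of Enflo's roundness inequality \cite{Enflo} in noncommutative $L_p$-spaces.

\begin{lemma}\label{rect}
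Let $0<p<2$, and let $a,u,v\in L_p(\cM)$ with $u\perp v$. Every isometry $W:\{a,a+u,a+v,a+u+v\}\to L_p(\cN)$ satisfies \eqref{preserve}.
\end{lemma}

\begin{proof}
Put
\[
u_0=D_uW(a),\quad u_1=D_uW(a+v),\quad v_0=D_vW(a),\quad v_1=D_vW(a+u),
\]
and $d=u_1-u_0=v_1-v_0$. We have to show that $d=0$ and $u_0\perp v_0$. We know that $\|u_i\|_p=\|u\|_p$ and $\|v_i\|_p=\|v\|_p$. The two diagonals $u_0+v_1=u_1+v_0$ and $u_0-v_0=u_1-v_1$ satisfy
\begin{align}\label{diag}
\|u_0+v_1\|_p^p=\|u_0-v_0\|_p^p=\|u\|_p^p+\|v\|_p^p .
\end{align}

{\bf The case when $p<1$.} By \eqref{diag} and Lemma \ref{triangle}, we have $u_i\perp v_j$ for all $i,j$. Hence $d\perp d$, that is, $d=0$.

{\bf The case when $1\le p<2$.} Let $\bar u=(u_0+u_1)/2$ and $\bar v=(v_0+v_1)/2$. The diagonals are $\bar u\pm\bar v$, so
\[
2(\|u\|_p^p+\|v\|_p^p)\stackrel{\eqref{diag}}{=}\|\bar u+\bar v\|_p^p+\|\bar u-\bar v\|_p^p
\stackrel{\eqref{Clarkson}}{\le}2(\|\bar u\|_p^p+\|\bar v\|_p^p).
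\]
Since $\|\bar u\|_p\le\|u\|_p$ and $\|\bar v\|_p\le\|v\|_p$, it follows that
\[
\|\bar u\|_p=\|u\|_p,\qquad \|\bar v\|_p=\|v\|_p,\qquad \bar u\perp\bar v .
\]
It remains to show that $d=0$. For $p>1$ this follows from strict convexity. For $p=1$, let $\bar u=\omega|\bar u|$ be the polar decomposition. Then
\[
2\|u\|_1=\Tr(\omega^*u_0)+\Tr(\omega^*u_1)\le\|\ell(\bar u)u_0\|_1+\|\ell(\bar u)u_1\|_1 .
\]
Thus $\|\ell(\bar u)u_i\|_1=\|u_i\|_1$, which implies $\ell(\bar u)u_i=u_i$ by \cite[Lemma III.4.1]{Takesaki}. Hence $\ell(\bar u)d=d$, and in the same way $\ell(\bar v)d=d$. Since $\ell(\bar u)\ell(\bar v)=0$, we get $d=0$.
\end{proof}

Let $\Sym$ be the three-dimensional space of real symmetric $2\times2$ matrices. Its rank-one projections form a circle in the plane of matrices of trace one, so any three of them form a basis. Nonzero $u,v\in\Sym$ satisfy $uv=0$ exactly when they are multiples of complementary rank-one projections.

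The first step of the next proof reduces the problem to Fr\'echet's functional equation. We use only finite differences, since $L_p(\cN)$ may have no nonzero continuous functionals.

\begin{lemma}\label{core}
Let $G$ be a continuous map from a neighbourhood of $0$ in $\Sym$ into $L_p(\cN)$. Suppose that
\begin{align}\label{G}
D_uD_vG(a)=0,\qquad D_uG(a)\perp D_vG(a)
\end{align}
for all sufficiently small $a,u,v\in\Sym$ with $uv=0$. Then $G$ is affine near $0$.
\end{lemma}

\begin{proof}
{\bf Step 1} We show that $G$ is a polynomial of degree at most $3$ near $0$.

We use the identity
\begin{align}\label{split}
D_{x+y}G(a)=D_xG(a+y)+D_yG(a)
\end{align}
and the fact that difference operators commute. Fix three disjoint sets $B_1,B_2,B_3$, each consisting of three rank-one projections. Let $y_1,\dots,y_4\in\Sym$, and expand $y_i$ in the basis $B_i$ for $i=1,2,3$. By \eqref{split}, $D_{y_1}D_{y_2}D_{y_3}D_{y_4}G(a)$ is a sum of terms
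\[
D_{t_1f_1}D_{t_2f_2}D_{t_3f_3}D_{y_4}G(a'),\qquad f_i\in B_i,\ t_i\in\mathbb R .
\]
In such a term, expand $y_4$ in the basis $1-f_1,1-f_2,1-f_3$. Every resulting term contains a factor $D_{t_if_i}D_{t(1-f_i)}$. Only finitely many bases occur, so all these terms vanish by \eqref{G} when $a,y_1,\dots,y_4$ are small enough. Thus all fourth differences of $G$ vanish near $0$.

Identify $\Sym$ with $\mathbb R^3$ and take a small cube $[-\delta,\delta]^3$. By Newton's interpolation formula, $G$ agrees on the grid of mesh $2^{-n}\delta$ in this cube with a polynomial of degree at most $3$, with coefficients in $L_p(\cN)$. For $n\ge1$ this polynomial is determined by its values on the grid of mesh $\delta/2$, so it does not depend on $n$. By continuity, it agrees with $G$ on the cube.

{\bf Step 2} Suppose that this polynomial has degree $k\in\{2,3\}$, and let $P\neq0$ be its homogeneous part of degree $k$. We show that the derivative of $P$ vanishes at every rank-one projection.

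Let $uv=0$. Replace $u,v$ in \eqref{G} by $su,tv$, take the coefficient of $st$ in the resulting polynomial identities, and then take the terms of highest possible degree in $a$. This gives
\begin{align}\label{P}
\partial_u\partial_vP=0,\qquad \partial_uP(a)\perp\partial_vP(a),\quad a\in\Sym .
\end{align}
Let $u$ be a rank-one projection. In a suitable orthonormal basis $u=E_{11}$; put $v=E_{22}$ and $h=E_{12}+E_{21}$. By \eqref{P}, and since $k\geq2$,
\[
\partial_vP(u)=\partial_vP(0)=0 .
\]
Let $x=\partial_uP(u)$ and $y=\partial_hP(u)$. For every $t\in\mathbb R$ we have $(u+th+t^2v)(t^2u-th+v)=0$. Hence \eqref{P}, applied at $a=u$, yields
\[
x+ty\ \perp\ t^2x-ty,\qquad t\in\mathbb R .
\]
Comparing coefficients, we obtain $x^*y=0$ and $xx^*=yy^*$. Therefore $x^*xx^*=x^*yy^*=0$, so $x=0$, and then $y=0$. Thus all directional derivatives of $P$ vanish at $u$.

{\bf Step 3} Let $\widehat P$ be the symmetric $k$-linear map associated with $P$. If $k=2$, then Step 2 says that $\widehat P(u,\cdot)=0$ for every rank-one projection $u$, so $P=0$. If $k=3$, it says that $\widehat P(u,u,\cdot)=0$. For three distinct rank-one projections $f_1,f_2,f_3$ we then have
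\[
P(t_1f_1+t_2f_2+t_3f_3)=6t_1t_2t_3\,\widehat P(f_1,f_2,f_3).
\]
A fourth rank-one projection has $t_1t_2t_3\neq0$, and $P$ vanishes on it. Again $P=0$. This contradiction shows that $G$ has degree at most one.
\end{proof}

We call a projection $e\in\cM$ \emph{thin} if $e\precsim1-e$, and an element $x\in L_p(\cM)$ \emph{thin} if $\ell(x)$ and $r(x)$ are thin. Subprojections of thin projections are thin.

\begin{lemma}\label{thin}
Let $X$ be $L_p(\cM)$ or $L_p(\cM)_\sa$.
\begin{enumerate}[label=(\roman*)]
\item For every thin $x\in X$ there is a linear map $\iota:\Sym\to X$ such that $\iota(E_{11})=x$, and $\iota(u)\perp\iota(v)$ whenever $uv=0$.
\item If $\cM$ has no nonzero abelian direct summand, then the finite sums of mutually orthogonal thin elements of $X$ are dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\ell=\ell(x)$ and $r=r(x)$. Choose partial isometries $\alpha,\beta\in\cM$ with
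\[
\alpha^*\alpha=\ell,\quad \ell\alpha=0,\qquad \beta^*\beta=r,\quad r\beta=0,
\]
taking $\beta=\alpha$ if $x=x^*$. Define
\[
\iota\begin{pmatrix}s&t\\t&s'\end{pmatrix}=sx+t(\alpha x+x\beta^*)+s'\alpha x\beta^* .
\]
The projection onto a unit vector $(\xi,\eta)\in\mathbb R^2$ is mapped to $(\xi\ell+\eta\alpha)x(\xi r+\eta\beta)^*$. The assertion follows from
\[
(\xi\ell+\eta\alpha)^*(-\eta\ell+\xi\alpha)=0=(\xi r+\eta\beta)^*(-\eta r+\xi\beta).
\]

(ii) The properly infinite and the finite summands of $\cM$ can be treated separately.

If $\cM$ is properly infinite, write $1=\sum_{n\ge1}f_n$ with mutually orthogonal projections $f_n\sim1$. The projections $g_n=f_1+\dots+f_n$ are thin, and $g_nxg_n\to x$ for $x\in X$.

Let $\cM$ be finite. Every nonzero projection $e$ majorizes a nonzero thin projection. Indeed, since there is no abelian summand, $e$ majorizes a non-central projection $f$. Then $(1-f)\cM f\ne0$, and the right support of a nonzero element of this corner is a thin subprojection of $f$. By Zorn's lemma, every projection is an orthogonal sum of thin projections.

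Now use the tracial picture. By the spectral theorem and the previous paragraph, a self-adjoint $x$ is a limit of finite real combinations $\sum_j\lambda_jf_j$ of mutually orthogonal thin projections $f_j\le r(x)$ of finite trace. For a general $x=\omega|x|$, apply this to $|x|$ and multiply by $\omega$. The elements $\lambda_j\omega f_j$ are mutually orthogonal. They are thin because $\omega f_j\omega^*$ is unitarily equivalent to $f_j$ in the finite algebra $\cM$.
\end{proof}

The next proposition shows that \eqref{star} is necessary. The embedding $\Psi$ in its proof is a classical construction of integral geometry; see, e.g., \cite{Takenaka}.

\begin{proposition}\label{counter}
Suppose that \eqref{star} fails. Then there are a von Neumann algebra $\cN$ and an isometry $W:L_p(\cM)\to L_p(\cN)$ with $W(0)=0$ which is not affine on $L_p(\cM)^+$. If $\dim\cM>1$, then $W$ can be chosen so that its restriction to $S(L_p(\cM)^+)$ has no affine extension.
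\end{proposition}

\begin{proof}
For $p<1$, equip the set of discs $\{\zeta\in\mathbb C:|\zeta-z|<t\}$ with the measure $d\nu=t^{p-3}\,dt\,dA(z)$, where $A$ is area. For $p=1$, equip the set of half-planes $\{\zeta:\operatorname{Re}(e^{i\theta}\zeta)>t\}$ with $d\nu=dt\,d\theta$. In both cases, the sets containing exactly one of two points $\zeta,\zeta'$ have measure $c|\zeta-\zeta'|^p$, by invariance and scaling. Here $0<c<\infty$; for discs, the integrand in $t$ is $O(t^{p-1})$ at $0$ and $O(t^{p-2})$ at infinity. Normalize $\nu$ so that $c=1$. Then
\[
\Psi:\mathbb C\to L_p(\nu),\qquad \Psi(\zeta)(E)=\chi_E(\zeta)-\chi_E(0),
\]
is an isometry. The functions $\Psi(s)$, $0\le s\le1$, are distinct and take values in $\{0,\pm1\}$. Hence they span an infinite-dimensional space.

Write $\cM=L_\infty(\mu)\oplus\cM_0$ with a probability measure $\mu$. If $\dim\cM>1$, we may arrange that $\cM_0\ne0$. Put $\cN=L_\infty(\mu\otimes\nu)\oplus\cM_0$ and $W(f,x)=(\Psi\circ f,x)$. By Fubini's theorem, $W$ is an isometry. The image of the segment $\{(s1,0):0\le s\le1\}$ has infinite-dimensional span. If $w\in S(L_p(\cM_0)^+)$, the same is true for the planar arc $\{(s1,(1-s^p)^{1/p}w):0\le s\le1\}$.
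\end{proof}

\begin{proof}[Proof of Theorem \ref{MU}]
The last assertion is Proposition \ref{counter}. Assume \eqref{star}, let $O\subset\cK$ be connected and relatively open, and let $W:O\to L_p(\cN)$ be an isometry.

{\bf Step 1} We prove that $W$ is affine on every segment $[a,a+x]\subset O$.

For $p>1$ this follows from strict convexity. Let $p\le1$. By Lemma \ref{thin}, we may approximate $x$ by $x'=x_1+\dots+x_n$, where the $x_j\in\cK-\cK$ are thin and mutually orthogonal. Let $\iota_j$ be the map associated with $x_j$, and let $F$ be the finite-dimensional span of the ranges of $\iota_1,\dots,\iota_n$.

If $\cK$ is a linear space, put $a'=a$. If $\cK=L_p(\cM)^+$, let $h$ be the sum of the absolute values of the elements of a basis of $F$, and put
\[
a'=a+|x'-x|+\varepsilon h,\qquad\varepsilon>0 .
\]
Then $a'+tx'\ge\varepsilon h$ for $0\le t\le1$. In either case, if $x'$ is close to $x$ and $\varepsilon$ is small, every point $c\in[a',a'+x']$ satisfies $c+y\in O$ for all sufficiently small $y\in F$.

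Fix such a point $c$. By Lemma \ref{rect}, the map $u\mapsto W(c+\iota_j(u))$ satisfies the hypotheses of Lemma \ref{core}. Hence $D_{tx_j}W(c)$ is linear in $t$ for small $|t|$. Applying Lemma \ref{rect} to the rectangles with sides $t(x_1+\dots+x_{j-1})$ and $tx_j$, we get
\[
D_{tx'}W(c)=\sum_{j=1}^nD_{tx_j}W(c)
\]
for small $|t|$. So $W$ is locally affine, and therefore affine, on $[a',a'+x']$. Letting $\varepsilon\to0$ and $x'\to x$ proves the claim.

{\bf Step 2} Fix $a\in O$ and let $C=\bigcup_{t>0}t^{-1}(\cK-a)$. This is a convex cone with $C-C=\cK-\cK$. By Step 1, for $x\in C$ the vector
\[
Ax=t^{-1}D_{tx}W(a)
\]
does not depend on $t>0$, provided that $t$ is small. The map $A$ is positively homogeneous. It is additive, by Step 1 applied to the segments $[a+tx,a+ty]$, and $\|Ax-Ay\|_p=\|x-y\|_p$. Thus $A$ extends to a linear isometry on $\cK-\cK$. Moreover, $W(b)=W(a)+A(b-a)$ whenever $[a,b]\subset O$, in particular for all $b\in\cK$ near $a$.

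Two affine maps on $\cK-\cK$ which agree on a nonempty relatively open subset of $\cK$ are equal. Since $O$ is connected, the theorem follows.
\end{proof}

We turn to spheres. For $p>2$, the following lemma takes the place of Lemma~\ref{rect}.

\begin{lemma}\label{rect2}
Let $2<p<\infty$, let $u,v,w\in L_p(\cM)$ be mutually orthogonal, let $a\in L_p(\cM)$, and put $c=a+(u+v)/2$. Every isometry
\[
W:\{a,\ a+u,\ a+v,\ a+u+v,\ c+w,\ c-w\}\to L_p(\cN)
\]
satisfies \eqref{preserve}.
\end{lemma}

\begin{proof}
Write $W(c\pm w)=c'\pm w'$, so that $\|w'\|_p=\|w\|_p$. If $z$ is a vertex of the rectangle, then $c-z\perp w$. Hence
\begin{align*}
2\big(\|c'-W(z)\|_p^p+\|w'\|_p^p\big)&\stackrel{\eqref{Clarkson}}{\le}\|W(c+w)-W(z)\|_p^p+\|W(c-w)-W(z)\|_p^p\\
&=2\big(\|c-z\|_p^p+\|w\|_p^p\big).
\end{align*}
Thus $\|c'-W(z)\|_p\le\|c-z\|_p$, which is half the length of either diagonal. By strict convexity, $c'$ is the midpoint of the images of each pair of opposite vertices. This means that $D_uD_vW(a)=0$. The diagonals of the image are therefore $D_uW(a)\pm D_vW(a)$. Their lengths give equality in \eqref{Clarkson}, so $D_uW(a)\perp D_vW(a)$.
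\end{proof}

\begin{lemma}\label{centre}
Let $\Lambda$ be an infinite set, and let $d_{ij}\in L_p(\cN)$, $i\neq j\in\Lambda$, satisfy
\[
d_{ji}=-d_{ij},\qquad d_{ij}+d_{jk}=d_{ik},\qquad d_{ij}\perp d_{kl}
\]
for all distinct $i,j,k,l$. Then there are mutually orthogonal $u_i\in L_p(\cN)$ such that $d_{ij}=u_i-u_j$.
\end{lemma}

\begin{proof}
Throughout the proof, $i,j,k,l$ are distinct. Since $d_{ij}^*(d_{ik}-d_{il})=d_{ij}^*d_{lk}=0$, the element
\[
g_i=d_{ij}^*d_{ik}\in L_{p/2}(\cN)
\]
does not change when $k$ is replaced by another admissible index. The same holds for $j$. So $g_i$ depends on $i$ only, and in particular $g_i=g_i^*$. We have
\[
d_{ij}^*d_{ij}=d_{ij}^*(d_{ik}-d_{jk})=g_i+g_j,\qquad
g_ig_j=d_{ik}^*\,(d_{il}d_{jk}^*)\,d_{jl}=0 .
\]
Hence the supports $s_i$ of the $g_i$ are mutually orthogonal, and $r(d_{ij})=s_i+s_j$. Put $u_i=d_{ij}s_i$. This does not depend on $j$, because $d_{jk}s_i=0$. Then
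\[
d_{ij}=d_{ij}(s_i+s_j)=u_i-u_j,\qquad u_iu_j^*=0,\qquad u_i^*u_j=s_id_{ik}^*d_{jl}s_j=0 .\qedhere
\]
\end{proof}

Condition \eqref{star} is not needed in the following extension result.

\begin{proposition}\label{extension}
Let $\cM$ be infinite-dimensional and $0<p\ne2<\infty$. Let $U\subset S(\cK)$ be relatively open, let $V_0:U\to L_p(\cN)$ be an isometry, and let $x_0\in U$. Then there are a relatively open neighbourhood $O$ of $x_0$ in $\cK$, with $S(O)\subset U$, and an isometry
\[
W:O_1=\{a\in O:\|a\|_p\le1\}\to L_p(\cN)
\]
which agrees with $V_0$ on $S(O)$. If $U=S(\cK)$, one may take $O=\cK$. If $V_0(U)\subset S(L_p(\cN))$, then $\|W(a)\|_p=\|a\|_p$ for all $a\in O_1$.
\end{proposition}

\begin{proof}
Since $\|a\|_p\to1$ as $a\to x_0$, we can choose $O$ so that
\begin{align}\label{O}
a\in O_1,\quad \|b\|_p^p=1-\|a\|_p^p,\quad a+b\in S(\cK)\quad\Longrightarrow\quad a+b\in U .
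\end{align}
If $U=S(\cK)$, we take $O=\cK$. Recall the notation \eqref{K0}. For $a\in O_1\cap\cK_0$, fix $m$ with $a=e_mae_m$, and let $\Lambda=\{m+1,m+2,\dots\}$. For a four-element set $I\subset\Lambda$ put
\[
a_I=a+\rho\sum_{i\in I}w_i,\qquad\text{where}\quad \rho\ge0,\quad 4\rho^p=1-\|a\|_p^p .
\]
By \eqref{O}, we have $a_I\in U$.

{\bf Step 1} For distinct $i,j,k,l,n,n'\in\Lambda$, the points
\begin{align}\label{tokens}
a_{\{j,l,n,n'\}},\quad a_{\{i,l,n,n'\}},\quad a_{\{j,k,n,n'\}},\quad a_{\{i,k,n,n'\}}
\end{align}
form a rectangle with sides $\rho(w_i-w_j)$ and $\rho(w_k-w_l)$. We show that $V_0$ preserves it.

For $p<2$ this is Lemma \ref{rect}. Let $p>2$. The centre of the rectangle is
\[
c=a+\frac\rho2(w_i+w_j+w_k+w_l)+\rho(w_n+w_{n'}).
\]
For $0\le t\le1$ let $w=t\rho(w_n-w_{n'})$. Then $w$ is orthogonal to both sides, $c\pm w\in\cK$, and
\[
\|c\pm w\|_p^p=\|a\|_p^p+\rho^p\big(2^{2-p}+(1+t)^p+(1-t)^p\big).
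\]
The last factor equals $2^{2-p}+2<4$ at $t=0$, and $2^{2-p}+2^p>4$ at $t=1$. So it equals $4$ for some $t$. For this $t$ we have $c\pm w\in U$ by \eqref{O}, and Lemma \ref{rect2} applies.

{\bf Step 2} We define $W(a)$. For $i\neq j$ in $\Lambda$, put
\[
d_{ij}=V_0(a_{J\cup\{i\}})-V_0(a_{J\cup\{j\}}),
\]
where $J\subset\Lambda\setminus\{i,j\}$ has three elements. Since the rectangles \eqref{tokens} are preserved, $d_{ij}$ does not change when one element of $J$ is replaced. Hence it is independent of $J$, which gives $d_{ij}+d_{jk}=d_{ik}$. Step 1 also gives $d_{ij}\perp d_{kl}$ for distinct $i,j,k,l$.

By Lemma \ref{centre}, $d_{ij}=u_i-u_j$ with mutually orthogonal $u_i$. For all $i\ne j$ we have $\|u_i\|_p^p+\|u_j\|_p^p=\|d_{ij}\|_p^p=2\rho^p$, so $\|u_i\|_p=\rho$. The vector
\begin{align}\label{W}
W(a)=V_0(a_I)-\sum_{i\in I}u_i
\end{align}
does not change when one element of $I$ is replaced, so it is independent of $I$. If $\|a\|_p=1$, then $\rho=0$ and $W(a)=V_0(a)$.

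{\bf Step 3} We show that $W$ is an isometry. Let $a,b\in O_1\cap\cK_0$, and put $I_n=\{4n+1,\dots,4n+4\}$. By \eqref{W}, for large $n$,
\[
V_0(a_{I_n})=W(a)+y_n,\qquad V_0(b_{I_n})=W(b)+z_n,
\]
where each of the sequences $(y_n)$ and $(z_n)$ consists of mutually orthogonal elements, and
\[
\|y_n\|_p^p=1-\|a\|_p^p,\qquad \|z_n\|_p^p=1-\|b\|_p^p .
\]
For large $n\neq k$,
\begin{align*}
\|W(a)-W(b)+y_n-z_k\|_p^p&=\|a_{I_n}-b_{I_k}\|_p^p\\
&=\|a-b\|_p^p+\|y_n\|_p^p+\|z_k\|_p^p .
\end{align*}
Let $k\to\infty$ and then $n\to\infty$. By \eqref{BL}, we get $\|W(a)-W(b)\|_p=\|a-b\|_p$. If $\|V_0(a_{I_n})\|_p=1$ for all large $n$, then \eqref{BL} also gives $\|W(a)\|_p=\|a\|_p$.

Finally, $O_1\cap\cK_0$ is dense in $O_1$, and $S(O)\cap\cK_0$ is dense in $S(O)$. So $W$ extends by continuity to an isometry with the stated properties.
\end{proof}

One more observation is needed to patch local extensions together.

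\begin{lemma}\label{span}
Let $\cM$ be infinite-dimensional. The affine span $H$ of a nonempty relatively open set $U\subset S(\cK)$ contains $S(\cK)$. Unless $p=1$ and $\cK=L_1(\cM)^+$, we have $H=\cK-\cK$.
\end{lemma}

\begin{proof}
In the exceptional case $S(\cK)$ is convex, so it is contained in $H$. In the other cases, choose $x\in U\cap\cK_0$ and $w_i\perp x$. The set $U\cap\operatorname{span}\{x,w_i\}$ contains three non-collinear points, so $0\in H$ and $H$ is a linear space. For $y\in\cK$ and small $t>0$, the vector $(x+ty)/\|x+ty\|_p$ belongs to $U$. Hence $y\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $S(\cK)$ is connected, the last assertion follows from Proposition \ref{counter}. Assume \eqref{star}, and let $V_0:U\to L_p(\cN)$ be the given isometry.

An isometry from a subset of a real Hilbert space into a Hilbert space extends, by polarization, to an affine isometry on the affine span. Together with Lemma \ref{span}, this gives (i) for $p=2$. It gives (ii) as well, if we first put $V_0(0)=0$. From now on, let $p\ne2$.

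(i) Let $x_0\in U$, and take $O$ and $W$ from Proposition \ref{extension}. Let $U_0$ be the radial projection to $S(\cK)$ of a small open ball of $\cK$ centred at $x_0$. This ball is star-shaped about $x_0$, so $U_0$ is a connected relatively open neighbourhood of $x_0$ in $S(\cK)$. If the ball and $\delta>0$ are small enough, then $U_0\subset S(O)$, and
\[
\{tx:x\in U_0,\ 1-\delta<t<1\}
\]
is a connected relatively open subset of $\cK$ contained in $O_1$. By Theorem \ref{MU}, $W$ agrees on this set with an affine isometry $T_{x_0}:\cK-\cK\to L_p(\cN)$. By continuity, $V_0=T_{x_0}$ on $U_0$.

By Lemma \ref{span}, the restriction of $T_{x_0}$ to $S(\cK)$ is a locally constant function of $x_0$. Since $U$ is connected, each $T_{x_0}$ agrees with $V_0$ on all of $U$.

(ii) Proposition \ref{extension} extends $V_0$ to an isometry $W$ on $\{a\in\cK:\|a\|_p\le1\}$ with $W(0)=0$. Apply Theorem \ref{MU} to the connected set $\{a\in\cK:\|a\|_p<1\}$. The resulting affine isometry is linear, and it extends $V_0$ by continuity.
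\end{proof}

\section{Positive spheres of arbitrary von Neumann algebras}\label{s:positive}

In view of Theorem \ref{main}, only finite-dimensional algebras remain in Problem \ref{prob:positive} for $p>1$. For factors we use Nagy's theorem \cite{Nagy}: if $p>1$, then every surjective isometry of $S(C_p(H)^+)$ onto itself is implemented by a unitary or an antiunitary operator.

\begin{proof}[Proof of Theorem \ref{positive}]
It suffices to extend $V_0$ to a linear isometry $T$ on $L_p(\cM)_\sa$. Indeed, $T$ then maps $L_p(\cM)^+$ onto $L_p(\cN)^+$, so it is an order isomorphism onto $L_p(\cN)_\sa$. In particular, the positive parts of the two closed unit balls are isometric. By the main theorem of \cite{LNW1}, this implies that $\cM$ and $\cN$ are Jordan $*$-isomorphic.

If $\cM$ is infinite-dimensional, then $T$ is given by Theorem \ref{main}(ii). Let $\dim\cM<\infty$. Then $S(L_p(\cN)^+)$ is compact, so $\dim\cN<\infty$. The positive spheres are homeomorphic to the state spaces, whence $\dim\cM=\dim\cN$. If both algebras are factors, Nagy's theorem applies. Otherwise, replacing $V_0$ by $V_0^{-1}$ if necessary, we may assume that $\cM=\cM_1\oplus\cM_2$ with $\cM_1,\cM_2\ne0$.

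{\bf Step 1} We recall why $V_0$ preserves orthogonality. Let $x,y$ be positive unit vectors, and let $e$ be the support of $(x-y)_+$. Then $(x-y)_+\le exe$ and $(x-y)_-\le(1-e)y(1-e)$. If $\|x-y\|_p^p=2$, both compressions have norm one. By strict convexity, $x=exe$ and $y=(1-e)y(1-e)$. Thus $x\perp y$ if and only if $\|x-y\|_p^p=2$.

{\bf Step 2} For self-adjoint $h$ put $J(h)=h_+^{p-1}-h_-^{p-1}$. The derivative of $\|\cdot\|_p^p$ at $h$ is $p\,\Tr(J(h)\,\cdot\,)$. Let $x\perp y$ in $S(L_p(\cM)^+)$, and for $0<t<1$ put
\[
x_t=(1-t^p)^{1/p}x+ty=x+ty+o(t).
\]
Let $v$ be a cluster point of $t^{-1}(V_0(x_t)-V_0(x))$ as $t\downarrow0$. Then $\|v\|_p=1$, and $\Tr(V_0(x)^{p-1}v)=0$ because $\|V_0(x_t)\|_p=1$. Differentiating $\|V_0(x_t)-V_0(z)\|_p^p=\|x_t-z\|_p^p$ gives
\begin{align}\label{der}
\Tr\big(J(V_0(x)-V_0(z))\,v\big)=\Tr\big(J(x-z)\,y\big),\qquad z\in S(L_p(\cM)^+).
\end{align}
For $z=y$, this and Step 1 yield $\Tr(V_0(y)^{p-1}v)=1$. By strict convexity, $v=V_0(y)$. Hence
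\begin{align}\label{tangent}
V_0(x_t)=V_0(x)+tV_0(y)+o(t).
\end{align}

{\bf Step 3} Fix $x\in S(L_p(\cM_1)^+)$. Comparing the curves \eqref{tangent} for two vectors $y,y'\in S(L_p(\cM_2)^+)$, run at speeds $s,s'\ge0$, we get
\[
\|sV_0(y)-s'V_0(y')\|_p=\|sy-s'y'\|_p .
\]
So the homogeneous extension of $V_0$ to $L_p(\cM_2)^+$ is an isometry. By Theorem \ref{MU}, it extends to a linear isometry $T_2$ on $L_p(\cM_2)_\sa$. Define $T_1$ in the same way. Their ranges are orthogonal by Step 1, so $T=T_1\oplus T_2$ is a linear isometry. It maps onto $L_p(\cN)_\sa$, since the dimensions agree.

Let $z=z_1\oplus z_2\in S(L_p(\cM)^+)$, and write $V_0(z)=T(z')$ with $z'=z_1'\oplus z_2'$. A linear isometry preserves the derivative of the norm. Hence \eqref{der} gives
\[
\Tr\big(J(x-z')y\big)=\Tr\big(J(x-z)y\big),\qquad y\in S(L_p(\cM_2)^+).
\]
This says that $J(z_2')=J(z_2)$, that is, $z_2'=z_2$. By symmetry $z_1'=z_1$, and therefore $V_0(z)=T(z)$.
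\end{proof}

The assumption on the dimension in Theorem \ref{main}(i) cannot simply be omitted. The set $S(C_1(\mathbb C^2)^+)$ is affinely isometric to a Euclidean ball in $\mathbb R^3$. The construction in Proposition \ref{counter}, with half-spaces in place of half-planes, maps this ball isometrically and non-affinely into a commutative $L_1$-space.

\appendix
\section{Equality in the triangle inequality for $p<1$}

For semifinite algebras the following lemma is \cite[Lemma A.1]{HZ1}. Since we need it for arbitrary algebras, we include a proof, which reduces it to the equality case of \eqref{Clarkson} for the exponent $2p$.

\begin{lemma}\label{triangle}
Let $0<p<1$ and $x,y\in L_p(\cN)$. If $\|x+y\|_p^p=\|x\|_p^p+\|y\|_p^p$, then $x\perp y$.
\end{lemma}

\begin{proof}
Let $\sigma=\|x\|_p^p+\|y\|_p^p$, which we may assume to be positive. Let $x=\omega|x|$ and $y=\omega'|y|$ be the polar decompositions. In $L_{2p}(M_2(\cN))$ consider
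\begin{align*}
R_1&=E_{11}\otimes|x^*|^{1/2},& R_2&=E_{12}\otimes|y^*|^{1/2},\\
C_1&=E_{11}\otimes\omega|x|^{1/2},& C_2&=E_{21}\otimes\omega'|y|^{1/2}.
\end{align*}
Then $(R_1+R_2)(C_1+C_2)=E_{11}\otimes(x+y)$, and
\[
\|R_1\pm R_2\|_{2p}^{2p}=\big\||x^*|+|y^*|\big\|_p^p\le\sigma,\qquad
\|C_1\pm C_2\|_{2p}^{2p}=\big\||x|+|y|\big\|_p^p\le\sigma .
\]
By H\"older's inequality,
\[
\sigma=\|x+y\|_p^p\le\|R_1+R_2\|_{2p}^p\,\|C_1+C_2\|_{2p}^p\le\sigma .
\]
So all the above inequalities are equalities. Since
\[
\|R_1\|_{2p}^{2p}+\|R_2\|_{2p}^{2p}=\|C_1\|_{2p}^{2p}+\|C_2\|_{2p}^{2p}=\sigma,
\]
both pairs give equality in \eqref{Clarkson} for the exponent $2p\neq2$. Hence $R_1^*R_2=0$ and $C_1C_2^*=0$. These relations mean that $\ell(x)\ell(y)=0$ and $r(x)r(y)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} F. Albiac, J. L. Ansorena, M. C\'uth, \emph{Isometries without linear shadows: failure of Figiel's theorem beyond local convexity}, arXiv:2610.07448.

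\bibitem{Baker} J. A. Baker, \emph{Isometries in normed spaces}, Amer. Math. Monthly 78 (1971), 655--658.

\bibitem{Ding} G. G. Ding, \emph{On isometric extension problem between two unit spheres}, Sci. China Ser. A 52 (2009), 2069--2083.

\bibitem{Enflo} P. Enflo, \emph{On the nonexistence of uniform homeomorphisms between $L_p$-spaces}, Ark. Mat. 8 (1969), 103--105.

\bibitem{FK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{Polo} F. J. Fern\'andez-Polo, E. Jord\'a, A. M. Peralta, \emph{Tingley's problem for $p$-Schatten von Neumann classes}, J. Spectr. Theory 10 (2020), 809--841.

\bibitem{HZ1} J. Huang, Y. Zhu, \emph{Tingley's problem for Schatten $p$-classes, $0<p\ne2<\infty$}, arXiv:2607.11244.

\bibitem{HZ2} J. Huang, Y. Zhu, \emph{Tingley's problem for Haagerup noncommutative $L_p$-spaces, $1<p\ne2<\infty$}, arXiv:2608.30131.

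\bibitem{Junge} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. 549 (2002), 149--190.

\bibitem{LNW1} C.-W. Leung, C.-K. Ng, N.-C. Wong, \emph{The positive contractive part of a noncommutative $L^p$-space is a complete Jordan invariant}, arXiv:1511.01217.

\bibitem{LNW2} C.-W. Leung, C.-K. Ng, N.-C. Wong, \emph{On a variant of Tingley's problem for some function spaces}, arXiv:2006.08944.

\bibitem{Mankiewicz} P. Mankiewicz, \emph{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 20 (1972), 367--371.

\bibitem{Mori} M. Mori, \emph{Tingley's problem through the facial structure of operator algebras}, J. Math. Anal. Appl. 466 (2018), 1281--1298.

\bibitem{Nagy} G. Nagy, \emph{Isometries on positive operators of unit norm}, Publ. Math. Debrecen 82 (2013), 183--192.

\bibitem{OpenAI} OpenAI, \emph{A positive solution to Tingley's problem}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

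\bibitem{RX} Y. Raynaud, Q. Xu, \emph{On subspaces of non-commutative $L_p$-spaces}, J. Funct. Anal. 203 (2003), 149--196.

\bibitem{Rolewicz} S. Rolewicz, \emph{A generalization of the Mazur--Ulam theorem}, Studia Math. 31 (1968), 501--505.

\bibitem{Takenaka} S. Takenaka, \emph{Integral-geometric construction of self-similar stable processes}, Nagoya Math. J. 123 (1991), 1--12.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of operator algebras I}, Springer, New York, 1979.

\bibitem{Terp} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, Copenhagen University, 1981.

\bibitem{Tingley} D. Tingley, \emph{Isometries of the unit sphere}, Geom. Dedicata 22 (1987), 371--378.

\end{thebibliography}

\end{document}
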